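\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mainagain}{Theorem \ref{thm:main}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\XX}{\mathsf{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\frakb}{\mathfrak{b}}
\newcommand{\pfbeta}{{\boldsymbol\beta}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PO}{PO}
\DeclareMathOperator{\OO}{O}
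\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\PIsom}{PIsom}

\title{Limits of Symmetric Subgroups: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A homogeneous geometry lying inside a larger one can degenerate under conjugation to a geometry of another kind. Cooper, Danciger and Wienhard determined all limits of the structure group when it is a symmetric subgroup of a semi-simple Lie group with finite center. We give a short proof of their theorem. The corresponding question about the fixed subspace of an involution is answered in a few lines, and the theorem follows by using the answer twice and taking a logarithm. The ambient group need not be linear or connected. As an application, we recover the classification of the limits of constant curvature semi-Riemannian geometries in projective space.
\end{abstract}

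\section{Introduction}

In the tradition of Klein, a geometry $(Y,H)$ consists of a manifold and a Lie group acting transitively on it. If it lies inside a larger geometry with group $G$, then moving it by a divergent sequence in $G$ may turn it into a different geometry. For instance, the projective model of hyperbolic space, magnified about a point, tends to Euclidean space. Such degenerations underlie the passage from hyperbolic to spherical structures studied by Hodgson \cite{Hodgson} and Porti \cite{Porti}, and the passage from hyperbolic to anti de Sitter structures found by Danciger \cite{Danciger}.

Cooper, Danciger and Wienhard \cite{CDW} built a general theory of these degenerations. Its central problem is to find the \emph{limits} of $H$ in $G$, that is, the limits of sequences of conjugates $c_nHc_n^{-1}$ in the Chabauty topology \cite{Chabauty}. Their main theorem solves this problem for symmetric subgroups. The purpose of this article is to simplify its proof.

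\subsection*{Symmetric subgroups}

Throughout, $G$ is a Lie group with finitely many components whose identity component $G_0$ is semi-simple with finite center. We fix an involutive automorphism $\sigma$ of $G$, with fixed group $G^\sigma$, and a \emph{symmetric subgroup} $H$, meaning a group with $(G^\sigma)_0\subset H\subset G^\sigma$. Write $\frakg=\frakh\oplus\frakq$ for the decomposition of the Lie algebra into the $+1$ and $-1$ eigenspaces of $\sigma$. Choose a Cartan involution of $\frakg$ commuting with $\sigma$ (see \cite{Berger}), let $\frakg=\frakk\oplus\frakp$ be its Cartan decomposition, and let $\frakb$ be a maximal abelian subspace of $\frakp\cap\frakq$. For $X\in\frakb$ put
\begin{align*}
Z_H(X)&=\{h\in H:\ \Ad(h)X=X\},\\
N_+(X)&=\{g\in G:\ \exp(-tX)\,g\,\exp(tX)\to1\ \text{ as } t\to\infty\}.
\end{align*}

\begin{theorem}[{\cite[Theorem 1.1]{CDW}}]\label{thm:main}
For each $X\in\frakb$ the group $N_+(X)$ is connected and nilpotent, and
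$$\lim_{t\to\infty}\exp(tX)\,H\exp(-tX)=Z_H(X)\ltimes N_+(X).$$
Every limit of $H$ in $G$ is conjugate to one of these groups.
\end{theorem}

For maximal compact $H$, the limits were found by Guivarc'h--Ji--Taylor \cite{GJT} using measures on Furstenberg boundaries, and by Haettel \cite{Haettel} using a shorter Lie-theoretic argument; see also \cite{BHY}. Ciobotaru--Leitner \cite{CL} treat involutions of $\SL_2$ over local fields. The limits of the Lie algebra $\frakh$ are familiar from the theory of compactifications and boundary degenerations \cite{DP,KKS}. The Lie algebra does not detect the components of a limit group, however, and these are part of Theorem~\ref{thm:main}.

The only proof we know in the generality of the theorem is the one in \cite[Section 4.1]{CDW}, which is written for connected $G$. It first reduces to conjugation by a sequence $b_n\in\exp\frakb$ whose eigenvalue ratios are trivial or divergent. Given $b_nh_nb_n^{-1}\to\ell$, it follows the matrix entries of $h_n$, of $\ell$ and of $b_n^{-1}\ell b_n$ through several case distinctions to obtain one inclusion. It then deduces equality from a dimension count.

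We keep two ideas from that proof: the initial reduction, and the use of $\sigma$ to exchange the two triangular halves of a matrix. The rest is replaced by one observation about $\sigma$-fixed vectors in a representation (Lemma~\ref{lem:linear}). Used in $\frakg$, it produces every element of the limit explicitly, so no dimensions are counted. Used in $\End(\frakg)$, it shows that if $b_nh_nb_n^{-1}$ converges then $h_n$ accumulates at a point of $Z_H(X)$. After dividing by that point we are near the identity, where we can take logarithms (Lemma~\ref{lem:log}). The same logarithm identifies $N_+(X)$, and the center of $G$ and the components of $H$ need no separate discussion.

\subsection*{Limits of constant curvature semi-Riemannian geometries}

Let $p\geq1$ and $m=p+q\geq2$, and let $\beta$ be the quadratic form on $\RR^m$ with matrix $J=-I_p\oplus I_q$. The negative lines of $\beta$ form a domain $\XX(p,q)\subset\RP^{m-1}$, homogeneous under $\PO(p,q)$. Its limits are described by \emph{partial flags of quadratic forms}. Such a flag $\pfbeta$ consists of subspaces $\RR^m=F_0\supsetneq\dots\supsetneq F_{r+1}=0$ and a non-degenerate form $\beta_i$ on each $F_i/F_{i+1}$, with $p_i$ negative and $q_i$ positive squares. Write $\Isom(\pfbeta)$ for the linear maps preserving every $F_i$ and every $\beta_i$, write $\PIsom(\pfbeta)$ for its image in $\PGL_m\RR$, and put $\XX(\pfbeta)=\{[x]:\beta_0(x+F_1)<0\}$.

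\begin{theorem}[{\cite[Theorem 1.2]{CDW}}]\label{thm:pq}
Every limit of $(\XX(p,q),\PO(p,q))$ in real projective geometry has the form $(\XX(\pfbeta),\PIsom(\pfbeta))$. A given $\pfbeta$ occurs exactly when $p_0>0$ and, after changing the signs of some of $\beta_1,\dots,\beta_r$, one has $\sum_i(p_i,q_i)=(p,q)$.
\end{theorem}

\subsection*{Structure of the paper}

Section~\ref{sec:groups} gives the definition of a limit, an example, and the lemma on logarithms. Section~\ref{sec:symmetric} recalls the structure theory we need and proves Theorem~\ref{thm:main}. Theorem~\ref{thm:pq} is deduced in Section~\ref{sec:pq}. No result of \cite{CDW} is used.

\section{Limits of Groups}\label{sec:groups}

\begin{definition}\label{def:limit}
Closed subgroups $H_n$ of $G$ \emph{converge} to $L\subset G$ if
\begin{enumerate}
\item[(i)] each element of $L$ is the limit of a sequence $g_n\in H_n$, and
\item[(ii)] $L$ contains all subsequential limits of all sequences $g_n\in H_n$.
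\end{enumerate}
\end{definition}

\noindent This is convergence in the Chabauty topology. The set $L$ is automatically a closed subgroup, and if $d_n\to d$ in $G$ then $d_nH_nd_n^{-1}\to dLd^{-1}$.

\subsection{An example}\label{sec:example}

Let $G=\SL_2\RR$ and let $\sigma$ be conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Take $H=(G^\sigma)_0$ and $X=\operatorname{diag}(1,-1)$. The elements of $\exp(tX)H\exp(-tX)$ are
$$\begin{pmatrix}\cosh s&e^{2t}\sinh s\\ e^{-2t}\sinh s&\cosh s\end{pmatrix},\qquad s\in\RR .$$
If these converge as $t\to\infty$, the upper right entry forces $s\to0$. The limit is therefore the upper unitriangular group $N$. The symmetric subgroup $\pm H$ has the same image as $H$ under $\Ad$, but its limit is $\pm N$. So a proof of Theorem~\ref{thm:main} has to pass back from the adjoint representation to $G$ itself.

\subsection{Logarithms of limits}

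The following lemma makes that passage. It rests on the standard fact that the matrix logarithm commutes with conjugation.

\begin{lemma}\label{lem:log}
Let $Y_n\to0$ in $\frakg$, let $c_n\in G$ be arbitrary, and put $W_n=\Ad(c_n)Y_n$. If $\exp W_n$ converges in $G$, then $W_n$ converges in $\frakg$.
\end{lemma}

\begin{proof}
The operator $T_n=\Ad(\exp W_n)$ is conjugate to $e^{\ad Y_n}$, which tends to $I$, so $T=\lim T_n$ is unipotent. Hence $\|T-I\|<1$ in a suitable operator norm, and the series $\log S=-\sum_{j\geq1}(I-S)^j/j$ converges uniformly for $S$ near $T$. For large $n$ we have $\log e^{\ad Y_n}=\ad Y_n$, and conjugating by $\Ad(c_n)$ gives $\log T_n=\ad W_n$. Thus $\ad W_n\to\log T$. Since $\ad$ is linear and injective, $W_n$ converges.
\end{proof}

\section{Symmetric subgroups}\label{sec:symmetric}

\subsection{Structure theory}

We use the following textbook facts; see \cite{Helgason}. The connected subgroup $K$ with Lie algebra $\frakk$ is compact. The Killing form $\kappa$ is negative definite on $\frakk$ and positive definite on $\frakp$. The operators in $\ad\frakb$ are simultaneously diagonalizable over $\RR$. Finally, the map $\Ad\colon G\to\End(\frakg)$ is proper, because $G/G_0$ is finite and $G_0$ is a finite cover of the closed subgroup $\Aut(\frakg)_0$ of $\SL(\frakg)$.

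As in \cite{CDW}, we start from the existence part of the classical $KBH$ decomposition \cite{FJ,Rossmann}. For completeness we recall its proof, which combines a decomposition of Mostow \cite{Mostow} with an argument of Hunt \cite{Hunt}.

\begin{theorem}[$KBH$ decomposition]\label{thm:KBH}
$G_0=K\exp(\frakb)H_0$. Hence $G=C\exp(\frakb)H$ for a compact set $C$, namely a finite union of left translates of $K$.
\end{theorem}

\begin{proof}
Let $g\in G_0$ and let $o$ be the base point of the Riemannian symmetric space $G_0/K$. The orbit $H_0o$ is closed, so it has a point $h^{-1}o$ nearest to $g^{-1}o$, with $h\in H_0$. A shortest geodesic from $o$ to $hg^{-1}o$ is then perpendicular to $\frakp\cap\frakh$. So $hg^{-1}o=\exp(-Y)o$ with $Y\in\frakp\cap\frakq$, that is, $g\in K\exp(Y)H_0$.

Choose $A\in\frakb$ with the same centralizer in $\frakg$ as $\frakb$. We may replace $Y$ by any point of its orbit under the compact group $K\cap H_0$, and we take a point maximizing $\kappa(Y,A)$. Then $\kappa(W,[Y,A])=\kappa([W,Y],A)=0$ for all $W\in\frakk\cap\frakh$. Since $[Y,A]$ itself lies in $\frakk\cap\frakh$, it vanishes. So $Y$ commutes with $\frakb$, and $Y\in\frakb$ by maximality.
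\end{proof}

\subsection{Limits of fixed subspaces}

Let $\cE=\End(\frakg)$. The group $G$ acts on $\frakg$ by $\Ad$, the involution $\sigma$ acts by its differential, and both act on $\cE$ by conjugation. We denote all these actions by a dot. Thus
$$\Ad(bhb^{-1})=b\cdot\Ad(h),\qquad \sigma\cdot\Ad(h)=\Ad(h)\qquad(b\in G,\ h\in H).$$
Let $\Lambda\subset\frakb^*$ be the finite set of weights of $\frakb$ on $\frakg\oplus\cE$.

\begin{definition}
A sequence $X_n\in\frakb$ has \emph{type} $X\in\frakb$ if, for every $\lambda\in\Lambda$, the sequence $\lambda(X_n)$ tends to $+\infty$, is identically zero, or tends to $-\infty$, according as $\lambda(X)$ is positive, zero or negative.
\end{definition}

\noindent For example, $t_nX$ has type $X$ whenever $t_n\to\infty$.

Fix a sequence $X_n$ of type $X$ and put $b_n=\exp X_n$. Let $V$ be $\frakg$ or $\cE$, and write $V=V^-\oplus V^0\oplus V^+$ according to the sign of the eigenvalue of $X$. As operators,
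$$b_n\to0\ \text{ on }V^-,\qquad b_n=I\ \text{ on }V^0,\qquad b_n^{-1}\to0\ \text{ on }V^+ .$$
Since $\sigma\cdot X=-X$, the involution preserves $V^0$ and exchanges $V^+$ with $V^-$.

\begin{lemma}\label{lem:linear}
Let $V^\sigma$ be the subspace of $V$ fixed by $\sigma$.
\begin{enumerate}
\item[(a)] Every $w\in V^+$ is the limit of a sequence $b_n\cdot v_n$ with $v_n\in V^\sigma$.
\item[(b)] If $v_n\in V^\sigma$ and $b_n\cdot v_n$ converges, then $v_n$ converges to a point of $V^0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $w_n=b_n^{-1}\cdot w$ and $v_n=w_n+\sigma\cdot w_n$. Then $\sigma\cdot w_n$ lies in $V^-$ and tends to $0$, so $b_n\cdot v_n\to w$.

(b) The component $v_n^0=(b_n\cdot v_n)^0$ converges, the component $v_n^+=b_n^{-1}\cdot(b_n\cdot v_n)^+$ tends to $0$, and therefore so does $v_n^-=\sigma\cdot v_n^+$.
\end{proof}

\subsection{Limits of symmetric subgroups}

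We keep the notation above, and record two facts about the group $G$.
\begin{enumerate}
\item[(A)] \emph{An element $z\in G$ fixes $X$ if and only if $\Ad(z)\in\cE^0$, and in that case $z$ commutes with every $b_n$.} Indeed, $z$ fixes a vector $Y\in\frakg$ exactly when $\Ad(z)$ commutes with $\ad Y$, and every element of $\cE^0$ commutes with $\ad X_n$.

\item[(B)] \emph{If $g_n\to1$ and $b_ng_nb_n^{-1}\to u$, then $u\in\exp\frakg^+$.} Indeed, for large $n$ write $g_n=\exp Y_n$ with $Y_n\to0$. By Lemma~\ref{lem:log}, $b_n\cdot Y_n$ has a limit $W$, and $u=\exp W$. The operators $b_n$ are bounded on $\frakg^-\oplus\frakg^0$, so $W\in\frakg^+$.
\end{enumerate}

\begin{proposition}\label{prop:limit}
If $X_n$ has type $X$, then $b_nHb_n^{-1}\to Z_H(X)\exp\frakg^+$.
\end{proposition}

\begin{proof}
We check the two conditions of Definition~\ref{def:limit}.

(i) Let $z\in Z_H(X)$ and $W\in\frakg^+$. Lemma~\ref{lem:linear}(a) for $V=\frakg$ gives $Y_n\in\frakh$ with $b_n\cdot Y_n\to W$. Then $z\exp Y_n\in H$, and by (A)
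$$b_n(z\exp Y_n)b_n^{-1}=z\exp(b_n\cdot Y_n)\longrightarrow z\exp W.$$

(ii) Subsequences of $X_n$ again have type $X$, so suppose that $b_nh_nb_n^{-1}\to g$ with $h_n\in H$. By Lemma~\ref{lem:linear}(b) for $V=\cE$, the sequence $\Ad(h_n)$ converges to a point of $\cE^0$. As $\Ad$ is proper and $H$ is closed, we may assume that $h_n\to z\in H$. By (A), $z$ lies in $Z_H(X)$ and commutes with $b_n$. Hence
$$z^{-1}h_n\to1\qquad\text{and}\qquad b_n(z^{-1}h_n)b_n^{-1}\to z^{-1}g,$$
and (B) gives $g\in z\exp\frakg^+$.
\end{proof}

\begin{mainagain}
For each $X\in\frakb$ the group $N_+(X)$ is connected and nilpotent, and
$$\lim_{t\to\infty}\exp(tX)\,H\exp(-tX)=Z_H(X)\ltimes N_+(X).$$
Every limit of $H$ in $G$ is conjugate to one of these groups.
\end{mainagain}

\begin{proof}
Clearly $\exp\frakg^+\subset N_+(X)$. The reverse inclusion is (B) with $X_n=nX$ and $g_n=b_n^{-1}ub_n$, for $u\in N_+(X)$. So the group $N_+(X)$ equals $\exp\frakg^+$, and is the connected subgroup belonging to the nilpotent subalgebra $\frakg^+$. By its definition it is normalized by $Z_H(X)$ and meets $Z_H(X)$ trivially. The formula is now Proposition~\ref{prop:limit} for the sequences $t_nX$ with $t_n\to\infty$.

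Next let $L'=\lim c_nHc_n^{-1}$. By Theorem~\ref{thm:KBH}, $c_n\in k_n\exp(A_n)H$ with $k_n\in C$ and $A_n\in\frakb$. Pass to a subsequence along which $k_n$ converges and each $\lambda(A_n)$, $\lambda\in\Lambda$, has a limit in $[-\infty,+\infty]$. Let $\frakb'$ be the common kernel of the weights whose limit is finite. Then $A_n$ converges modulo $\frakb'$, so $A_n=Y_n+X_n$ with $Y_n\in\frakb$ convergent and $X_n\in\frakb'$. Each $\lambda(X_n)$ is identically zero or tends to $\pm\infty$. Hence $X_n$ has type $X$, where $X$ is any sufficiently late term of the sequence. With $b_n=\exp X_n$ and $d_n=k_n\exp Y_n$ we have
\begin{equation}\label{eq:reduction}
c_n\in d_nb_nH,\qquad d_n\to d\in G.
\end{equation}
Proposition~\ref{prop:limit} gives $L'=d\,\big(Z_H(X)\ltimes N_+(X)\big)\,d^{-1}$.
\end{proof}

\begin{remark}
The proof also gives two complements noted in \cite{CDW}. The groups $Z_H(X)=H\cap\Ad^{-1}(\cE^0)$ and $N_+(X)=\exp\frakg^+$ depend only on the signs of the numbers $\lambda(X)$, so $H$ has finitely many limits up to conjugacy. Moreover, if $b_nh_nb_n^{-1}\to zu$ with $z\in Z_H(X)$ and $u\in N_+(X)$, then $h_n\to z$, since the sequence is relatively compact and $z$ is its only accumulation point. In the language of \cite{CDW}, the limit is expansive.
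\end{remark}

\begin{remark}
In the arXiv version of \cite{CDW}, the limits of $h_n$ and of $b_n^{-1}\ell b_n$ are shown to have the same image under $\Ad$, and their equality in $G$ is stated without proof. As in Section~\ref{sec:example}, this matters when $H$ does not contain the center. Fact (B) supplies the equality.
\end{remark}

\section{Partial flags of quadratic forms}\label{sec:pq}

A \emph{sub-geometry} $(Y,H)$ of projective geometry is a closed subgroup $H$ of $\PGL_m\RR$ together with an open orbit $Y\subset\RP^{m-1}$. Following \cite{CDW}, a sub-geometry $(Z,L)$ is a \emph{limit} of $(Y,H)$ if there are $c_n\in\PGL_m\RR$ such that $c_nHc_n^{-1}\to L$ and some point of $Z$ lies in $c_nY$ for all large $n$.

By Witt's theorem and the action of the unipotent elements, $\PIsom(\pfbeta)$ is transitive on each of the sets $\{\beta_0<0\}$ and $\{\beta_0>0\}$. Their union is dense, so there is no other open orbit.

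\begin{proof}[Proof of Theorem~\ref{thm:pq}]
Take $G=\PGL_m\RR$, $\sigma(g)=Jg^{-T}J$ and $H=\PO(p,q)$. For $\frakb$ we may take the traceless diagonal matrices. Let $X\in\frakb$ have eigenspaces $E_0,\dots,E_r$, in increasing order of eigenvalue. Put $F_i=E_i\oplus\dots\oplus E_r$ and $\beta_i=\beta|_{E_i}$. Then $Z_H(X)$ is the image of $\prod_i\OO(\beta_i)$, and $\frakg^+$ consists of the matrices taking each $F_i$ into $F_{i+1}$. Hence
$$Z_H(X)\ltimes N_+(X)=\PIsom(\pfbeta).$$
Up to a linear change of coordinates, the flags that arise are exactly those with $\sum_i(p_i,q_i)=(p,q)$. If $p_0>0$, a negative line in $E_0$ is fixed by $\exp(tX)$ and lies in both $\XX(p,q)$ and $\XX(\pfbeta)$. So $(\XX(\pfbeta),\PIsom(\pfbeta))$ is a limit.

Conversely, let $(Z,L)$ be a limit under $c_n$, with $[x]\in Z\cap c_n\XX(p,q)$ for large $n$. Pass to a subsequence and factor $c_n$ as in \eqref{eq:reduction}. After applying $d^{-1}$ we may assume that $d_n\to1$ and $L=\PIsom(\pfbeta)$, with $\pfbeta$ as above. The matrix $b_n$ acts on $E_i$ by a scalar $s_{i,n}>0$, and $s_{i,n}/s_{0,n}\to\infty$ for $i>0$. Therefore $s_{0,n}^2\,\beta\circ b_n^{-1}\to\beta_0$ uniformly on compact sets. Since $\beta\circ b_n^{-1}$ is negative on the line $d_n^{-1}[x]$, we get $\beta_0(x+F_1)\leq0$. The open orbit $Z$ is thus $\XX(\pfbeta)$, and $p_0>0$.

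It remains to say when two flags give the same geometry. The $F_i$ are the only subspaces invariant under $\Isom(\pfbeta)$, and the group induced on $F_i/F_{i+1}$ determines $\beta_i$ up to a non-zero scalar. The domain $\XX(\pfbeta)$ fixes the sign of that scalar for $i=0$ and imposes no other condition. This accounts for the sign changes in the statement.
\end{proof}

\end{document}
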